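\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\bt}{\mathbf t}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[A short proof for unbalanced convolutions]{A short proof of the dispersion estimate for unbalanced convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fouvry and Radziwi\l\l{} proved that the convolution of a divisor-bounded sequence with a very short Siegel--Walfisz sequence is equidistributed in a fixed residue class, on average over moduli up to $x^{17/33-\varepsilon}$. Their proof and its later refinements reduce the problem to a general theorem on trilinear forms with Kloosterman fractions. We give a short direct proof of their main theorem, whose only deep input is Weil's bound for Kloosterman sums. The amplifier of Duke, Friedlander and Iwaniec is applied to the remainder terms of the dispersion themselves, and almost all of the usual arithmetic preparation becomes unnecessary. The resulting inequality is slightly stronger than the original one and gives the exponent $14/27$.
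\end{abstract}

\maketitle

\section{Introduction}

The large sieve controls the distribution of a multiplicative convolution of length $x$ in arithmetic progressions, on average over moduli a little smaller than $x^{1/2}$. For larger moduli one turns to Linnik's dispersion method. Given sequences $\balpha=(\alpha_m)_{m\sim M}$ and $\bbeta=(\beta_n)_{n\sim N}$, where $n\sim N$ means $N<n\le 2N$, the aim is a bound
\begin{equation}\label{goal}
\sum_{\substack{q\sim Q\\(q,a)=1}}\Bigl|\sum_{\substack{x<mn\le 2x\\ mn\equiv a \bmod q}}\alpha_m\beta_n-\frac1{\varphi(q)}\sum_{\substack{x<mn\le 2x\\(mn,q)=1}}\alpha_m\beta_n\Bigr|\ll x(\log x)^{-A}
\end{equation}
in which $Q$ exceeds $x^{1/2}$ by a power of $x$. Some hypothesis on small moduli is needed. To state it, extend $\bbeta$ by zero and put
\[
E^\star(\bbeta,y,q,b;r):=\sum_{\substack{n\sim y,\ (n,r)=1\\ n\equiv b\bmod q}}\beta_n-\frac1{\varphi(q)}\sum_{\substack{n\sim y\\(n,qr)=1}}\beta_n .
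\]

\begin{definition}
The sequence $\bbeta$ is \emph{Siegel--Walfisz} if, for some $k_0$ and every $A>0$, the bound $E^\star(\bbeta,y,q,b;r)\ll_A\tau_{k_0}(r)\,y(\log y)^{-A}$ holds for all $y\ge2$, $q,r\ge1$ and $(b,q)=1$. Here $\tau_k$ is the $k$-fold divisor function.
\end{definition}

Fouvry and Radziwi\l\l{} \cite{FR}, building on work of Green \cite{Green} and Granville--Shao \cite{GS}, showed that one can pass $x^{1/2}$ even when the Siegel--Walfisz factor is shorter than any power of $x$. We give a short and self-contained proof of their main theorem. The version that we prove has the following consequence.

\begin{corollary}\label{cor}
Let $k\ge1$ be an integer and let $\varepsilon,A>0$. Assume that $|\alpha_m|\le\tau_k(m)$, that $|\beta_n|\le\tau_k(n)$ and that $\bbeta$ is Siegel--Walfisz. Then \eqref{goal} holds uniformly for $M,N\ge2$, $Q\ge1$, $MN/2\le x\le4MN$ and $1\le|a|\le x/12$, whenever
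\[
N\ge\exp((\log x)^\varepsilon)\qquad\text{and}\qquad Q^{27}N^{21}\le x^{14-\varepsilon}.
\]
\end{corollary}

This contains \cite[Corollary 1.1(i)]{FR}, where the last condition is $Q^{33}N^{36}\le x^{17-\varepsilon}$. The other two parts of that corollary combine part (i) with earlier theorems of Fouvry, and we do not return to them.

The proof in \cite{FR} has two layers. The dispersion is first reduced to a trilinear form with Kloosterman fractions. That form is then bounded by the theorem of Bettin and Chandee \cite{BC}, which refines the work of Duke, Friedlander and Iwaniec \cite{DFI} and has a long proof of its own. Later authors have kept the first layer and strengthened the second. Wright \cite{Wright} used a fixed factor of the denominator to reach $Q^{33}N^{28}\le x^{17-\varepsilon}$. By the spectral theory of automorphic forms, Dong, Robles and Zeindler \cite{DRZ} obtained the range $|a|^6Q^{27}N^{35}\le x^{14-\varepsilon}$, and Pascadi \cite{Pascadi} obtained $Q^{389}N^{468}\le x^{207-\varepsilon}$ for $|a|\le x^{175/389}$. Pascadi also treats larger $a$, and he records an improvement of \cite{BC} that needs only Weil's bound. We claim no record for the exponents. Our purpose is to replace both layers by one argument of a few pages.

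\subsection{Statement of the main theorem}

With the notation of \cite{FR}, let
\[
\Delta(\balpha,\bbeta,M,N,Q,a):=\sum_{\substack{q\sim Q\\(q,a)=1}}\Bigl|\sum_{\substack{m\sim M,\ n\sim N\\ mn\equiv a\bmod q}}\alpha_m\beta_n-\frac1{\varphi(q)}\sum_{\substack{m\sim M,\ n\sim N\\(mn,q)=1}}\alpha_m\beta_n\Bigr|
\]
and
\[
\mathcal E^\star(\bbeta,N,Q):=\sum_{\delta\ge1}\ \sum_{v\sim Q/\delta}\ \sum_{\substack{b\bmod\delta\\(b,\delta)=1}}|E^\star(\bbeta,N,\delta,b;v)|^2 .
\]

\begin{theorem}\label{main}
Let $k\ge1$ be an integer and let $\varepsilon>0$. Let $M\ge Q\ge1$, $N\ge1$ and $X=MN$. Let $\balpha=(\alpha_m)_{m\sim M}$ and $\bbeta=(\beta_n)_{n\sim N}$ be complex sequences with $|\beta_n|\le\tau_k(n)$. Then, for every integer $a$ with $1\le|a|\le X/3$,
\begin{multline*}
\Delta(\balpha,\bbeta,M,N,Q,a)\ll_{k,\varepsilon}\|\balpha\|_2\Bigl(MQ^{-1}\mathcal E^\star(\bbeta,N,Q)+(\log X)^\kappa(N^2Q+MN)\\
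+X^\varepsilon\min(M,Q^2)^{\frac3{10}}N^{\frac{47}{20}}Q^{\frac{27}{20}}\Bigr)^{\frac12},
\end{multline*}
where $\kappa$ depends only on $k$.
\end{theorem}

In \cite[Theorem 1.1]{FR} one assumes in addition that $|\alpha_m|\le\tau_k(m)$, $M>QX^\varepsilon$ and $M>N>D^{10}$ for a parameter $D\ge1$. The quantity under the square root is then
\begin{multline*}
MQ^{-1}\mathcal E^\star(\bbeta,N,Q)+(\log X)^\kappa\bigl(N^2Q+D^{-\frac12}MN^2\bigr)\\
+D^CX^\varepsilon\bigl(M^{\frac3{20}}N^{\frac{59}{20}}Q^{\frac{33}{20}}+N^{\frac{23}8}Q^{\frac{15}8}\bigr).
\end{multline*}
We have $MN\le D^{-1/2}MN^2$ and $\min(M,Q^2)^{3/10}\le M^{3/20}Q^{3/10}$. Hence Theorem \ref{main} implies that theorem in its whole range, term by term, with $C=0$.

Let us describe the proof. After the Cauchy--Schwarz inequality in $m$, we must bound a bilinear form in two moduli $q_1,q_2$. Its kernel is the error made in counting the integers $m$ with $mn_1\equiv a\bmod q_1$ and $mn_2\equiv a\bmod q_2$. The strategy for this is that of \cite{DFI}: amplify by primes, switch to a complementary divisor, apply Cauchy--Schwarz again, and finish with Weil's bound. As in \cite{BC}, the complementary divisor stays inside the last square. As in \cite{Pascadi}, so do both Fourier variables, and this accounts for the gain from $17/33$ to $14/27$. The amplifier is arranged by residue classes, to a modulus large enough that the complementary divisor is smaller than the primes. This too is found in \cite{Pascadi}, where the arrangement by classes is credited to Maynard. The idea of profiting from a fixed factor of the modulus appears in \cite{Wright}.

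The shortening comes from three points.
\begin{enumerate}
\item The phase is never converted into a single Kloosterman fraction. We use only three identities, which follow at once from its definition (Lemma \ref{phase}). The five auxiliary divisors of \cite[\S6]{FR}, their truncation at $D$ and the appeal to Shiu's theorem all disappear.
\item In the final exponential sum, every prime at which something could degenerate goes into one periodic factor. We never compute this factor, since Parseval's identity loses only the square root of its period (Lemma \ref{completion}). This replaces the reduction to squarefree variables and the case analysis of common factors in \cite{BC}.
\item The main term of the dispersion and the diagonal of the amplifier are treated before any Fourier expansion. The first is an exact identity, and the second needs only the divisor bound.
\end{enumerate}

\section{Conventions and lemmas}

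\subsection{Conventions}
We write $X=MN$ and $\cL=\log X$. The hypothesis on $a$ forces $X\ge3$. The letter $\kappa$ denotes a constant depending only on $k$, not always the same one. We put $\tau=\tau_2$, $e(t)=e^{2\pi it}$ and $\hat\psi(\xi)=\int\psi(t)e(-\xi t)\,dt$. In a fraction $\overline v/r$, or in a congruence modulo $r$, the symbol $\overline v$ is the inverse of $v$ modulo $r$.

We freely use the elementary bounds $n/\varphi(n)\le\tau(n)\ll_\eta n^\eta$ and $\sum_{n\le y}\tau_k(n)^j\ll_{j,k} y(\log 2y)^{O_{j,k}(1)}$. We also use that $(L,3L/2]$ contains $\gg L/\log L$ primes when $L$ is large.

Fix a smooth function $\psi\ge0$, supported in $[1/2,5/2]$ and equal to $1$ on $[1,2]$. Since $|a|\le X/3$,
\begin{equation}\label{nonzero}
0<mn-a<6X\qquad\text{if }\psi(m/M)\ne0\text{ and }n\sim N.
\end{equation}
For a periodic function $F$ on $\mathbb Z$, with mean value $\langle F\rangle$, set
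\[
\mathcal R(F):=\sum_m\psi\Bigl(\frac mM\Bigr)F(m)-\hat\psi(0)M\langle F\rangle .
\]

\subsection{Lemmas}

\begin{lemma}\label{poisson}
Let $F$ be the indicator function of the class $m_0\bmod q$. Then $\mathcal R(F)\ll1$, and
\[
\mathcal R(F)=\frac Mq\sum_{h\ne0}\hat\psi\Bigl(\frac{hM}q\Bigr)e\Bigl(\frac{hm_0}q\Bigr).
\]
\end{lemma}

\begin{proof}
The sum of $t\mapsto\psi((m_0+qt)/M)$ over $\mathbb Z$ differs from its integral by at most its total variation, which is $\int|\psi'|$. The identity is Poisson's formula.
\end{proof}

The one deep result that we quote is Weil's bound \cite[Corollary 11.12]{IK}: if $(b,r)=1$, then for every integer $\nu$,
\begin{equation}\label{weil}
\Bigl|\sum_{\substack{z\bmod r\\(z,r)=1}}e\Bigl(\frac{b\overline z+\nu z}r\Bigr)\Bigr|\le\tau(r)r^{1/2}.
\end{equation}
It enters through the following form of the classical completion method.

\begin{lemma}\label{completion}
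Let $G:\mathbb Z\to\mathbb C$ have period $P$ and satisfy $|G|\le1$. Let $b,s,u_0$ and $r\ge1$ be integers with $(bs,r)=1$. Then, for every interval $I$ of length $|I|$,
\[
\sum_{\substack{z\in I\\(u_0+sz,r)=1}}G(z)\,e\Bigl(\frac{b\,\overline{(u_0+sz)}}r\Bigr)\ll\Bigl(1+\frac{|I|}r\Bigr)(Pr)^{1/2}\tau(r)\log2r .
\]
\end{lemma}

\begin{proof}
After splitting $I$ we may assume that $|I|\le r$. Write $G(z)=\sum_{\mu\bmod P}\gamma_\mu e(\mu z/P)$. Parseval's identity gives $\sum|\gamma_\mu|^2\le1$, so $\sum|\gamma_\mu|\le P^{1/2}$. The other factor, extended by zero, is a combination of the functions $e(\nu z/r)$, $\nu\bmod r$. By \eqref{weil} its coefficients are at most $\tau(r)r^{-1/2}$ in modulus. Finally, for every $\mu$,
\[
\sum_{\nu\bmod r}\Bigl|\sum_{z\in I}e\Bigl(\frac{\mu z}P+\frac{\nu z}r\Bigr)\Bigr|\ll\sum_{\nu\bmod r}\min\Bigl(r,\Bigl\|\frac\mu P+\frac\nu r\Bigr\|^{-1}\Bigr)\ll r\log2r,
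\]
where $\|\cdot\|$ is the distance to the nearest integer.
\end{proof}

\section{Setting up the dispersion}

For $(q,a)=1$ define three functions of period $q$ by
\[
g_q(m):=\sum_{\substack{n\sim N\\ mn\equiv a\bmod q}}\beta_n,\qquad
g^0_q(m):=\frac{\mathbf 1_{(m,q)=1}}{\varphi(q)}\sum_{\substack{n\sim N\\(n,q)=1}}\beta_n,\qquad f_q:=g_q-g_q^0 .
\]
There are numbers $c_q$ with $|c_q|\le1$, vanishing unless $q\sim Q$ and $(q,a)=1$, such that $\Delta=\sum_{m\sim M}\alpha_m\sum_qc_qf_q(m)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cauchy}
\Delta^2\le\|\balpha\|_2^2\sum_m\psi\Bigl(\frac mM\Bigr)\Bigl|\sum_qc_qf_q(m)\Bigr|^2=\|\balpha\|_2^2\,(S_1+S_2+S_3),
\end{equation}
where
\begin{align*}
S_1&:=\hat\psi(0)M\sum_{q_1,q_2}c_{q_1}\overline{c_{q_2}}\,\langle f_{q_1}\overline{f_{q_2}}\rangle,\\
S_2&:=\sum_{q_1,q_2}c_{q_1}\overline{c_{q_2}}\,\mathcal R\bigl(f_{q_1}\overline{f_{q_2}}-g_{q_1}\overline{g_{q_2}}\bigr),\\
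S_3&:=\sum_{q_1,q_2}c_{q_1}\overline{c_{q_2}}\,\mathcal R\bigl(g_{q_1}\overline{g_{q_2}}\bigr).
\end{align*}

\section{Study of $S_1$, $S_2$ and $S_3$}

\subsection{The sum $S_1$}
Let $q=\delta v$ be coprime to $a$. We compute the mean of $f_q$ on a class $b\bmod\delta$. It is zero if $(b,\delta)>1$. Otherwise the class splits into $v$ classes modulo $q$, of which $\varphi(q)/\varphi(\delta)$ are reduced. For $(n,q)=1$, the class $a\overline n\bmod q$ is among them exactly when $n\equiv a\overline b\bmod\delta$. So the mean is $v^{-1}E^\star(\bbeta,N,\delta,a\overline b;v)$.

Now write $q_1=\delta u$ and $q_2=\delta v$ with $(u,v)=1$. As functions of $t$, $f_{q_1}(b+\delta t)$ and $f_{q_2}(b+\delta t)$ have the coprime periods $u$ and $v$, so their means multiply. Averaging over $b$ gives
\[
\langle f_{q_1}\overline{f_{q_2}}\rangle=\frac1{\delta uv}\sum_{\substack{b\bmod\delta\\(b,\delta)=1}}E^\star(\bbeta,N,\delta,b;u)\,\overline{E^\star(\bbeta,N,\delta,b;v)} .
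\]
We apply $2|zz'|\le|z|^2+|z'|^2$ and use the symmetry in $u,v$. Since $\delta v>Q$ and $\sum_{u\sim Q/\delta}1/u\ll1$, we get
\begin{equation}\label{S1}
S_1\ll MQ^{-1}\mathcal E^\star(\bbeta,N,Q).
\end{equation}

\subsection{The sum $S_2$}
The function $g_q$ is a linear combination of indicator functions of residue classes, and the moduli of the coefficients add up to at most $\|\bbeta\|_1\ll N\cL^\kappa$. By M\"obius inversion the same holds for $g_q^0$, with the bound $\|\bbeta\|_1\tau(q)/\varphi(q)$. The intersection of two classes is empty or is a class, and every term of $S_2$ contains a factor $g^0$. Put $\sigma=\sum_{q\sim Q}\tau(q)/\varphi(q)\ll\cL^\kappa$. The first part of Lemma \ref{poisson} gives
\begin{equation}\label{S2}
S_2\ll\|\bbeta\|_1^2\,(Q\sigma+\sigma^2)\ll\cL^\kappa N^2Q .
\end{equation}

\subsection{The sum $S_3$}
We have $S_3=\sum_{n_1,n_2\sim N}\beta_{n_1}\overline{\beta_{n_2}}R(n_1,n_2)$, where
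\begin{equation}\label{defR}
R(n_1,n_2):=\sum_{q_1,q_2}c_{q_1}\overline{c_{q_2}}\,\mathcal R\bigl(m\mapsto\mathbf 1_{mn_1\equiv a\bmod q_1}\mathbf 1_{mn_2\equiv a\bmod q_2}\bigr).
\end{equation}
When $n_1=n_2$ we bound the two parts of $\mathcal R$ separately. By \eqref{nonzero} and the estimate $\sum_{q_1,q_2\sim Q}1/[q_1,q_2]\ll\cL$,
\[
R(n,n)\ll\sum_m\psi\Bigl(\frac mM\Bigr)\tau(mn-a)^2+M\cL .
\]
Putting $t=mn$, and using Cauchy--Schwarz to separate $t$ from $t-a$, we find
\begin{equation}\label{S3}
\sum_{n\sim N}|\beta_n|^2|R(n,n)|\ll\sum_{X/2<t\le5X}\tau(t)\tau_k(t)^2\tau(t-a)^2+\cL^\kappa MN\ll\cL^\kappa MN .
\end{equation}
The remaining terms are covered by the following statement.

\begin{proposition}\label{prop}
For distinct $n_1,n_2\sim N$ and every $\varepsilon>0$,
\[
R(n_1,n_2)\ll_\varepsilon X^\varepsilon\min(M,Q^2)^{\frac3{10}}N^{\frac7{20}}Q^{\frac{27}{20}} .
\]
\end{proposition}

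Since $\|\bbeta\|_1^2\ll N^2\cL^\kappa$, Theorem \ref{main} follows from \eqref{cauchy}, \eqref{S1}, \eqref{S2}, \eqref{S3} and Proposition \ref{prop}.

\section{Study of $R(n_1,n_2)$}

We now prove Proposition \ref{prop}. Fix $0<\eta<1/10$, small in terms of $\varepsilon$. We write $U\lessapprox V$ if $U\ll_\eta X^{C\eta}V$ for some absolute constant $C$. We may assume that $X$ is large in terms of $\eta$.

\subsection{Solving the congruences}
Let $\delta=(q_1,q_2)$. As $(a,q_1q_2)=1$, the congruences in \eqref{defR} have no common solution unless $(n_1,q_1)=(n_2,q_2)=1$ and $\delta\mid n_1-n_2$. So only $\lessapprox1$ values of $\delta$ occur. Fix one of them, so that $\delta\mid n_1-n_2$ and $(\delta,n_1n_2)=1$, and put
\[
K:=Q/\delta,\qquad Y:=M/\delta,\qquad\vartheta:=a(n_2-n_1)/\delta .
\]
Then $1/2\le K\le Y\le X$, and $\vartheta$ is a nonzero integer.

Call an ordered pair $u,v$ of positive integers \emph{admissible} if $(u,n_1v)=(v,n_2)=1$. For an admissible pair, of any size, the system
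\[
mn_1\equiv a\bmod\delta u,\qquad mn_2\equiv a\bmod\delta v
\]
defines exactly one class $m_0\bmod\delta uv$. Let $\Phi(u,v)\in\mathbb R$ be the value of $\mathcal R$ at the indicator function of this class, and let
\[
\theta(u,v):=\frac{m_0}{\delta uv}\in\mathbb R/\mathbb Z .
\]
For all other pairs put $\Phi(u,v)=0$. It suffices to prove that
\begin{equation}\label{target}
R_\delta:=\sum_{u,v\sim K}c_{\delta u}\overline{c_{\delta v}}\,\Phi(u,v)\lessapprox\min(Y,K^2)^{\frac3{10}}N^{\frac7{20}}K^{\frac{27}{20}} .
\end{equation}
The next lemma contains all that we need to know about $\theta$.

\begin{lemma}\label{phase}
There are integers $w_u$, independent of $v$, and integers $w'_v$, independent of $u$, such that the following identities hold modulo $1$ whenever the pairs in them are admissible:
\begin{align}
\theta(u,v)&=\ell\,\theta(\ell u,v),\label{P1}\\
\theta(u,v)&=\frac{w'_v\overline u}{n_1v}+\frac a{\delta n_1uv},\label{P2}\\
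\theta(u,v)&=\frac{w_u\overline v}{n_2u}+\frac a{\delta n_2uv}.\label{P3}
\end{align}
Moreover $n_1w_u\equiv\vartheta\bmod u$.
\end{lemma}

\begin{proof}
A solution of the system for $\ell u,v$ also solves the system for $u,v$. This is \eqref{P1}.

Next write $m_0n_2=a+\delta vz$ with $z\in\mathbb Z$, so that $\theta(u,v)=z/(n_2u)+a/(\delta n_2uv)$. The class of $vz=(m_0n_2-a)/\delta$ modulo $n_2u$ depends only on $m_0\bmod\delta u$, hence not on $v$. Let $w_u$ represent this class. Since $(v,n_2u)=1$, we obtain \eqref{P3}. Also $n_1vz-\vartheta=n_2(m_0n_1-a)/\delta$ is divisible by $u$, which is the last assertion. Exchanging the two congruences gives \eqref{P2}.
\end{proof}

\subsection{Choosing the parameters}
The integers $m$ counted in the $\Phi(u,v)$ lie in one class modulo $\delta$, so there are $O(Y)$ of them. By \eqref{nonzero}, each is counted for at most $\tau(mn_1-a)\tau(mn_2-a)$ pairs $u,v$. The subtracted main terms add up to $O(Y)$, and $\Phi\ll1$ by Lemma \ref{poisson}. Hence
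\begin{equation}\label{trivial}
\sum_{u,v\sim K}\Phi(u,v)^2\ll\sum_{u,v\sim K}|\Phi(u,v)|\lessapprox Y .
\end{equation}
Put $H:=X^\eta K^2/Y$. For admissible $u,v\sim K$, Lemma \ref{poisson} and the rapid decay of $\hat\psi$ give
\begin{equation}\label{fourier}
\Phi(u,v)=\sum_{0<|h|\le H}W_h(uv)\,e(h\theta(u,v))+O_\eta(X^{-100}),\qquad W_h(t):=\frac Yt\hat\psi\Bigl(\frac{hY}t\Bigr).
\end{equation}
As $\hat\psi(\xi)$ and $\xi\hat\psi'(\xi)$ are bounded,
\begin{equation}\label{Wbound}
|W_h(t)|+t|W_h'(t)|\lessapprox H^{-1}\qquad(t\ge K^2).
\end{equation}

If $H<1$, then \eqref{fourier} proves \eqref{target}. Assume that $H\ge1$, so that $Y\lessapprox\min(Y,K^2)$. It is now enough to show that
\begin{equation}\label{target2}
R_\delta\lessapprox\rho Y,\qquad\text{where }\rho:=(N^7K^{27}Y^{-14})^{1/20}.
\end{equation}
By \eqref{trivial} we may assume that $\rho<1$. Let $\mathcal P$ be the set of primes in $(L,3L/2]$, where
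\[
L:=2X^\eta NH\rho^{-2}=2X^{2\eta}N^{3/10}Y^{2/5}K^{-7/10}.
\]
Thus $\max(2N,2H,X^\eta)\le L\ll X$. In particular no prime of $\mathcal P$ divides $n_1$, and at least half of these primes do not divide a given $v\sim K$.

\subsection{Amplifying}
For each $v$ we repeat the sum over $u$ once for every $\ell\in\mathcal P$ not dividing $v$. We then sort the terms by the class of $\ell u$ modulo $n_1v$. This gives
\[
R_\delta\lessapprox\frac1L\sum_{v\sim K}\ \sum_{z\bmod n_1v}\Bigl|\sum_{\substack{\ell\in\mathcal P,\ \ell\nmid v,\ u\sim K\\ \ell u\equiv z\bmod n_1v}}c_{\delta u}\Phi(u,v)\Bigr| .
\]
There are $O(NK^2)$ pairs $v,z$. By Cauchy--Schwarz,
\begin{equation}\label{RA}
|R_\delta|^2\lessapprox\frac{NK^2}{L^2}\,\mathcal A,\qquad
\mathcal A:=\sum_{u_1,u_2,v\sim K}\ \sum_{\substack{\ell_1,\ell_2\in\mathcal P,\ (\ell_1\ell_2,v)=1\\ \ell_1u_1\equiv\ell_2u_2\bmod n_1v}}c_{\delta u_1}\overline{c_{\delta u_2}}\,\Phi(u_1,v)\Phi(u_2,v).
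\end{equation}
By $2|zz'|\le|z|^2+|z'|^2$ and \eqref{trivial}, the terms with $\ell_1u_1=\ell_2u_2$ contribute at most
\[
\sum_{\ell\in\mathcal P}\ \sum_{u,v\sim K}\tau(\ell u)\Phi(u,v)^2\lessapprox LY .
\]

In the other terms there is an integer $d\ne0$ such that
\begin{equation}\label{defv}
v=\frac{\ell_1u_1-\ell_2u_2}{dn_1}.
\end{equation}
Both products $\ell_iu_i$ lie in $(LK,3LK]$ and $n_1\ge2$, so $|d|<2L/n_1\le L$. Also $\ell_1\ne\ell_2$, for otherwise $v$ would divide $u_1-u_2$, while $0<|u_1-u_2|<K$.

Let $\mathcal T$ be the set of tuples $\bt=(\ell_1,\ell_2,d,h_1,h_2)$ with $\ell_1\ne\ell_2$ in $\mathcal P$, $0<|d|<2L/n_1$ and $0<|h_1|,|h_2|\le H$. Then
\begin{equation}\label{sizeT}
|\mathcal T|\ll L^3H^2/N .
\end{equation}
For $\bt\in\mathcal T$ and $u_1,u_2\sim K$, define $v$ by \eqref{defv}. If $v$ is an integer in $(K,2K]$ and the pair $\ell_1u_1,v$ is admissible, then so is the pair $\ell_2u_2,v$, because $\ell_2u_2\equiv\ell_1u_1\bmod n_1v$. In this case put
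\[
F_\bt(u_1,u_2):=W_{h_1}(u_1v)\overline{W_{h_2}(u_2v)}\,e\bigl(h_1\theta(u_1,v)-h_2\theta(u_2,v)\bigr),
\]
and otherwise put $F_\bt(u_1,u_2)=0$. By \eqref{fourier}, the terms of $\mathcal A$ with $\ell_1u_1\ne\ell_2u_2$ add up to
\[
\sum_{u_1,u_2\sim K}c_{\delta u_1}\overline{c_{\delta u_2}}\sum_{\bt\in\mathcal T}F_\bt(u_1,u_2)+O_\eta(1).
\]
A last application of Cauchy--Schwarz removes the coefficients:
\begin{equation}\label{AB}
\mathcal A\lessapprox LY+K\Bigl(\sum_{\bt,\bt'\in\mathcal T}|\mathcal B(\bt,\bt')|\Bigr)^{\frac12},\qquad
\mathcal B(\bt,\bt'):=\sum_{u_1,u_2\sim K}F_\bt(u_1,u_2)\overline{F_{\bt'}(u_1,u_2)} .
\end{equation}

To each tuple $\bt$ we attach the integer $j$ and the rational \emph{frequency} $\lambda$ given by
\[
j:=h_1\ell_1-h_2\ell_2,\qquad\lambda:=\frac{dj}{\ell_1\ell_2}.
\]
The letters $j',\lambda',v',\ldots$ will refer to $\bt'$.

\subsection{Counting the equal frequencies}
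The integers $d,h_1,h_2$ are nonzero and smaller than $L$ in modulus, and $\ell_1\ne\ell_2$. Hence $(dj,\ell_1\ell_2)=1$. So $\lambda'=\lambda$ forces $\ell_1'\ell_2'=\ell_1\ell_2$ and $d'j'=dj\ne0$. For a given $\bt$ this leaves $\lessapprox1$ choices of $\ell_1',\ell_2',d',j'$. These determine $h_1'$ modulo $\ell_2'>2H$, and therefore determine $h_1'$ and $h_2'$.

For given $u_1,u_2$ there are $\lessapprox L^2H^2$ tuples with $F_\bt(u_1,u_2)\ne0$, since $d$ must divide the nonzero integer $\ell_1u_1-\ell_2u_2$. As $F_\bt\lessapprox H^{-2}$, we conclude that
\begin{equation}\label{equal}
\sum_{\substack{\bt,\bt'\in\mathcal T\\ \lambda=\lambda'}}|\mathcal B(\bt,\bt')|\lessapprox K^2L^2H^{-2}\le(LY/K)^2 .
\end{equation}

\subsection{Estimating the exponential sum}

\begin{lemma}\label{distinct}
If $\lambda\ne\lambda'$, then $\mathcal B(\bt,\bt')\lessapprox H^{-4}LN^{1/2}K^{3/2}$.
\end{lemma}

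\begin{proof}
We fix $u_1\sim K$, which we may take coprime to $n_1$, and sum over $u_2$.

We first rewrite the phase of $F_\bt$. By \eqref{P1} it equals $h_1\ell_1\theta(\ell_1u_1,v)-h_2\ell_2\theta(\ell_2u_2,v)$. Since $\ell_1u_1\equiv\ell_2u_2\bmod n_1v$, the identity \eqref{P2} gives
\[
\theta(\ell_2u_2,v)=\theta(\ell_1u_1,v)+\frac a{\delta n_1v}\Bigl(\frac1{\ell_2u_2}-\frac1{\ell_1u_1}\Bigr).
\]
Applying \eqref{P3} to $\theta(\ell_1u_1,v)$, we obtain, modulo $1$,
\[
h_1\theta(u_1,v)-h_2\theta(u_2,v)=\frac{jw_{\ell_1u_1}\overline v}{n_2\ell_1u_1}+\frac a{\delta v}\Bigl(\frac j{n_2\ell_1u_1}+\frac{h_2\ell_2}{n_1\ell_1u_1}-\frac{h_2}{n_1u_2}\Bigr).
\]
The last expression is a sum of three monomials in $u_2$ and $v$, each of size $\ll|a|H/(\delta NK^2)\le X^\eta$. Together with \eqref{Wbound}, this shows that
\[
F_\bt(u_1,u_2)=V_\bt(u_2,v)\,e\Bigl(\frac{jw_{\ell_1u_1}\overline v}{n_2\ell_1u_1}\Bigr)
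\]
if $v$ is an integer in $(K,2K]$ coprime to $n_2\ell_1u_1$, and $F_\bt(u_1,u_2)=0$ otherwise. Here $V_\bt$ is smooth on $[K,2K]^2$, with $|V_\bt|+K|\nabla V_\bt|\lessapprox H^{-2}$.

The conditions $u_2,v,v'\in(K,2K]$ confine $u_2$ to an interval. On this interval $v$ and $v'$ are monotone in $u_2$, so $V_\bt(u_2,v)\overline{V_{\bt'}(u_2,v')}$ has maximum and total variation $\lessapprox H^{-4}$. Since $(\ell_2,dn_1)=(\ell_2',d'n_1)=1$, the $u_2$ for which $v$ and $v'$ are both integers, if there are any, form one progression
\[
u_2=u_0+sz\quad(z\in\mathbb Z),\qquad s:=n_1[\,|d|,|d'|\,].
\]
Then $v$ and $v'$ are linear polynomials in $z$ with integer coefficients. By partial summation, the sum over $u_2$ is $\lessapprox H^{-4}\max_I|\Sigma_I|$, where $I$ runs over intervals of length at most $K$ and
\[
\Sigma_I:=\sum_{z\in I}e\Bigl(\frac{jw_{\ell_1u_1}\overline v}{n_2\ell_1u_1}-\frac{j'w_{\ell_1'u_1}\overline{v'}}{n_2\ell_1'u_1}\Bigr).
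\]
Terms in which an inverse does not exist are omitted.

We now set aside the troublesome primes. Put
\[
\Omega:=\vartheta\,(dj\ell_1'\ell_2'-d'j'\ell_1\ell_2),\qquad\Pi:=\Omega\,n_1n_2dd'\ell_1\ell_2\ell_1'\ell_2' .
\]
These integers do not depend on $u_1$. They are nonzero because $\lambda\ne\lambda'$, and $|\Pi|\le X^{O(1)}$. Factor $u_1=r_0r$, where $(r,\Pi)=1$ and every prime factor of $r_0$ divides $\Pi$. By the Chinese remainder theorem,
\[
\frac{\overline v}{n_2\ell_1u_1}\equiv\frac{\overline{rv}}{n_2\ell_1r_0}+\frac{\overline{n_2\ell_1r_0v}}r\bmod1,
\]
and similarly for $v'$. Consider the two fractions with denominators $n_2\ell_1r_0$ and $n_2\ell_1'r_0$, along with the conditions that their inverses exist. They contribute a factor $G(z)$ with $|G|\le1$ and period $P:=n_2\ell_1\ell_1'r_0$.

Modulo $r$ we have $dn_1v\equiv-\ell_2u_2$ by \eqref{defv}, and $n_1w_{\ell_1u_1}\equiv\vartheta$ by Lemma \ref{phase}. Thus $(v,r)=1$ if and only if $(u_2,r)=1$, and in that case
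\[
jw_{\ell_1u_1}\overline{n_2\ell_1r_0v}\equiv-\vartheta dj\,\overline{\ell_1\ell_2n_2r_0u_2}\bmod r .
\]
The same holds for $\bt'$. Subtracting, we arrive at
\[
\Sigma_I=\sum_{\substack{z\in I\\(u_0+sz,r)=1}}G(z)\,e\Bigl(\frac{b\,\overline{(u_0+sz)}}r\Bigr),\qquad b\equiv-\Omega\,\overline{\ell_1\ell_2\ell_1'\ell_2'n_2r_0}\bmod r .
\]
Here $(bs,r)=1$, $|I|\le K<r_0r$ and $Pr=n_2\ell_1\ell_1'u_1\ll NL^2K$. Lemma \ref{completion} gives
\[
\Sigma_I\lessapprox r_0L(NK)^{1/2}.
\]

It remains to sum over $u_1$. Each value $r_0\le2K$ arises from at most $2K/r_0$ integers $u_1$, and so contributes at most $2K\le2K(2K/r_0)^\eta$ to $\sum_{u_1}r_0$. Therefore
\[
\sum_{u_1\sim K}r_0\le(2K)^{1+\eta}\prod_{p\mid\Pi}(1-p^{-\eta})^{-1}\ll_\eta K^{1+\eta}\tau(|\Pi|)\lessapprox K .\qedhere
\]
\end{proof}

\subsection{Collecting the estimates}
By \eqref{sizeT} and Lemma \ref{distinct}, the pairs with $\lambda\ne\lambda'$ contribute $\lessapprox L^7N^{-3/2}K^{3/2}$ to the sum in \eqref{AB}. With \eqref{equal} this gives
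\[
\mathcal A\lessapprox LY+L^{7/2}N^{-3/4}K^{7/4}.
\]
We insert this in \eqref{RA}, and recall that $L=2X^{2\eta}NK^2Y^{-1}\rho^{-2}$ and $\rho^5=N^{7/4}K^{27/4}Y^{-7/2}$. We get
\begin{align*}
|R_\delta|^2&\lessapprox NK^2YL^{-1}+N^{1/4}L^{3/2}K^{15/4}\\
&\lessapprox\rho^2Y^2+\rho^{-3}N^{7/4}K^{27/4}Y^{-3/2}=2\rho^2Y^2 .
\end{align*}
This is \eqref{target2}. Proposition \ref{prop} and Theorem \ref{main} are proved.

\section{Proof of Corollary \ref{cor}}

This deduction is standard; compare \cite[\S8]{FR}. We may assume that $x$ is large. Implied constants may depend on $k,\varepsilon,A$ and on the constants in the Siegel--Walfisz condition.

Let $\bbeta'$ be the restriction of $\bbeta$ to an interval $(y_1,y_2]\subset(N,2N]$. We claim that, for every $C>0$,
\begin{equation}\label{Esmall}
\mathcal E^\star(\bbeta',N,Q)\ll_CQN^2\cL^{-C}.
\end{equation}
Subtract the Siegel--Walfisz estimates at $y=y_1$ and $y=y_2$, and use $\log N\gg\cL^\varepsilon$. This gives $E^\star(\bbeta',N,\delta,b;v)\ll_B\tau_{k_0}(v)N\cL^{-B}$ for every $B$. So, for $Z\ge1$, the terms with $\delta\le Z$ contribute $\ll_B ZQN^2\cL^{O(1)-2B}$. For $\delta>Z$ we bound the variance by the second moment:
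\[
\sum_{\substack{b\bmod\delta\\(b,\delta)=1}}|E^\star(\bbeta',N,\delta,b;v)|^2\le\sum_{b\bmod\delta}\Bigl(\sum_{n\equiv b\bmod\delta}|\beta_n|\Bigr)^2\le\Bigl(\frac N\delta+1\Bigr)\|\bbeta\|_2^2 .
\]
There are at most $2Q/\delta$ values of $v$, so these terms contribute $\ll QN^2\cL^\kappa(Z^{-1}+N^{-1})$. Taking $Z=\cL^{C+\kappa}$ and then $B$ large proves \eqref{Esmall}.

The hypotheses imply that $|a|\le X/3$, that $QN\le x^{2/3}$, whence $Q\ll MX^{-1/3}$, and that
\[
M^{\frac3{10}}N^{\frac{47}{20}}Q^{\frac{27}{20}}=MN^2\bigl(Q^{27}N^{21}X^{-14}\bigr)^{\frac1{20}}\ll MN^2X^{-\varepsilon/20}.
\]
We apply Theorem \ref{main} with $\varepsilon/40$ in place of $\varepsilon$. Since $\|\balpha\|_2\ll M^{1/2}\cL^\kappa$, we find that
\begin{equation}\label{pieces}
\Delta(\balpha',\bbeta',M,N,Q,a)\ll_CX\cL^{-C}
\end{equation}
for every $C>0$ and all restrictions $\balpha',\bbeta'$ of $\balpha,\bbeta$ to intervals.

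Finally we insert the condition $x<mn\le2x$. Let $J=\lceil\cL^B\rceil$, and cut $(N,2N]$ into $J$ intervals $(N_i,N_i+N/J]$. For $n$ in the $i$-th interval, replace that condition by $x<mN_i\le2x$. This affects only products $t=mn\in(X,4X]$ lying within $2X/J$ of $x$ or of $2x$. There are $O(X/J)$ such $t$. By Cauchy--Schwarz, the left side of \eqref{goal} changes by
\[
\ll\sum_t\tau_{2k}(t)\bigl(\tau(t-a)+\cL\bigr)\ll XJ^{-1/2}\cL^\kappa .
\]
After the replacement it is at most a sum of $J$ quantities of the form \eqref{pieces}. Choosing $B=2(A+\kappa)$ and $C=A+B$ gives \eqref{goal}.

\end{document}
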